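\documentclass[10pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dEf}[thm]{Definition}
\newtheorem{question}{Question}

\def\eps{\varepsilon}
\def\wt{\widetilde}
\def\ol{\overline}
\def\bbr{{\mathbb R}}
\def\bbz{{\mathbb Z}}
\def\iNt{\operatorname{int}}

\title{Lyapunov 1-forms without the exactness hypothesis:\\
the sharp differentiability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The subject of this paper is the following version of a question of Latschev \cite{La:1}.

\begin{question}\label{quest}
Let $V$ be a vector field on a closed manifold $M$ and let $Z\subset M$ be closed. Which classes $\xi\in H^1(M;\bbr)$ contain a closed 1-form $\lambda$, of a given degree of differentiability, with
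\begin{equation}\label{eq:L}
\lambda=0\ \text{ at the points of } Z,\qquad \lambda(V)<0\ \text{ on } M\setminus Z\,?
\end{equation}
\end{question}

For $Z=\varnothing$ the answer is due to Schwartzman \cite{Sw} and Sullivan \cite{Su}, and the case $\xi=0$ belongs to Conley's theory \cite{Co}. Farber, Kappeler, Latschev and Zehnder \cite{FKLZ:1,FKLZ:2} treated the case in which $Z$ is a part of the chain recurrent set determined by $\xi$; see Marty \cite{Ma} for recent work in that direction. Their notion of solution asks for more than (\ref{eq:L}).

\begin{dEf}[\cite{FKLZ:2}]
A {\em Lyapunov 1-form for $(V,Z)$} is a smooth closed 1-form which satisfies (\ref{eq:L}) and is exact near $Z$.
\end{dEf}

Write $H_Z\subset H^1(M;\bbr)$ for the classes that vanish near $Z$. The main theorem of \cite{La:1} assumes that $V$ is smooth, that $Z$ is an isolated invariant set and that $\xi\in H_Z$. It says that $\xi$ contains a Lyapunov 1-form exactly when $A_\mu(\xi)<0$ for all coherent measures $\mu$ (the definitions are recalled below). It gives no information about classes outside $H_Z$, on which $A_\mu$ is not defined. Such classes were known to contain no smooth solution of (\ref{eq:L}) if they are rational, or if $Z$ is a Euclidean neighborhood retract \cite[Lemmas 1 and 2]{FKLZ:2}.

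We remove all three assumptions, and we determine how much differentiability of $\lambda$ the resulting criterion needs. The amount depends on the periods of $\xi$. Throughout, $M$ is closed and connected of dimension $n\ge2$, and the {\em rank} of $\xi$ is the rank of its group of periods. A continuous 1-form is called closed if it has local $C^1$ primitives. Put
\[
\kappa(n,r)=\begin{cases} n&\text{if } n=2\text{ or } r\le 2,\\
(n-1)(r-1)&\text{if } n\ge3\text{ and } r\ge 3.\end{cases}
\]

We allow $V$ to be a {\em multivalued vector field}, that is, a compact subset of $TM$ which projects onto $M$. Then $\lambda(V)<0$ at $x$ means that $\lambda(v)<0$ for all $v\in V\cap T_xM$. This includes continuous vector fields, finite families of them, and the unit vectors of cone fields. Let $V^*$ be the part of $V$ over $M\setminus Z$. A {\em coherent measure} is a nonzero positive Radon measure $\mu$ on $V^*$ such that $\int df(v)\,d\mu(v)=0$ for each smooth function $f$ which is locally constant near $Z$. For $\xi\in H_Z$ we set
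\[
A_\mu(\xi)=\int_{V^*}\alpha(v)\,d\mu(v),
\]
where $\alpha\in\xi$ vanishes near $Z$. For a smooth vector field and an invariant set $Z$ these are the notions of \cite{La:1}.

Fix Riemannian metrics on $M$ and $TM$. Let $V_\eps\subset TM$ be the open set of vectors which have distance less than $\eps$ from $V$, or whose base point has distance less than $\eps$ from $Z$. An {\em $\eps$-path} is a piecewise $C^1$ path, defined on a compact interval of positive length, whose one-sided velocities lie in $V_\eps$.

\begin{dEf}\label{def:weak}
The set $Z$ is {\em weakly isolated} if it has an open neighborhood $U$ with the following property: for each $x\in U\setminus Z$ there is $\eps>0$ such that no closed $\eps$-path in $U$ passes through $x$.
\end{dEf}

Isolated invariant sets of smooth flows are weakly isolated (Lemma~\ref{lem:isolated}), so our main theorem contains that of \cite{La:1}.

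\begin{thm}\label{thm:main}
Let $V$ be a multivalued vector field on $M$, let $Z\subset M$ be closed, and let $\xi\in H^1(M;\bbr)$ be any class. Let $r$ be its rank and $\kappa=\kappa(n,r)$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\xi$ contains a closed form of class $C^{\kappa-2,1}$ satisfying (\ref{eq:L}).
\item $\xi$ contains a Lyapunov 1-form for $(V,Z)$.
\item $\xi\in H_Z$, the set $Z$ is weakly isolated, and $A_\mu(\xi)<0$ for every coherent measure $\mu$.
\end{enumerate}
If these hold, and $g$ is any smooth function such that $dg$ satisfies (\ref{eq:L}) near $Z$, then the form in (b) can be chosen equal to a positive constant multiple of $dg$ near $Z$.
\end{thm}

Thus Question~\ref{quest} has the same answer in all differentiability classes from $C^{\kappa-2,1}$ to $C^\infty$. Our second theorem shows that this range cannot be enlarged, on any manifold and for any positive rank.

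\begin{thm}\label{thm:sharp}
Let $1\le r\le b_1(M)$, $\kappa=\kappa(n,r)$ and $0<\beta<1$. There are a smooth vector field $V$ on $M$ with zero set $Z$, and a closed form of class $C^{\kappa-2,\beta}$ satisfying (\ref{eq:L}), whose class $\xi$ has rank $r$ and does not lie in $H_Z$. In particular, $\xi$ contains no solution of class $C^{\kappa-2,1}$. Unless $n=3$ and $r\ge3$, one can take $Z$ to be an isolated invariant set.
\end{thm}

So the threshold is already optimal for smooth flows and isolated invariant sets, with one possible exception. For $n=3$ and $r\ge3$ we do not know whether assuming $Z$ to be isolated would lower it.

The main step in the proof of Theorem~\ref{thm:main} is a statement of Morse--Sard type.

\begin{thm}\label{thm:sard}
A closed 1-form on $M$ of rank $r$ and of class $C^{\kappa(n,r)-2,1}$ is exact in a neighborhood of its zero set. In particular, this holds for every smooth closed 1-form.
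\end{thm}

For $r=1$ one removes a regular fiber of a map to the circle, as in \cite{FKLZ:2}. For $r\ge2$ the periods are dense in $\bbr$, and this argument is not available. Instead we show that a failure of exactness forces the critical values of a primitive to have box dimension at least $1/(r-1)$, and we compare this with Yomdin's quantitative Sard theorem \cite{Yo}.

We give two consequences. The first answers Question~\ref{quest} for smooth forms when the class is not prescribed.

\begin{cor}\label{cor:sections}
A smooth closed 1-form satisfying (\ref{eq:L}) exists if and only if every point of $M\setminus Z$ lies on a closed cooriented hypersurface of $M$ which avoids $Z$ and is positively transverse to $V$.
\end{cor}

\begin{cor}\label{cor:harmonic}
Let $M$ be oriented and let $\omega$ be a smooth closed $(n-1)$-form with zero set $Z$. Then $\omega$ is harmonic for some Riemannian metric on $M$ if and only if it is harmonic for some metric near $Z$, and every point of $M\setminus Z$ lies on a closed hypersurface on which $\omega$ is a volume form.
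\end{cor}

Corollary~\ref{cor:harmonic} was proved by Honda \cite{Hon} for nondegenerate zeros, and by Latschev \cite{La:2} when $Z$ is a Euclidean neighborhood retract. Its analogue for 1-forms is due to Calabi \cite{Ca} and, for arbitrary zero sets, to Volkov \cite{Vo}.

The two estimates behind Theorem~\ref{thm:sard} are given in \S~\ref{sec:values} and combined in \S~\ref{sec:zeros}. In \S~\ref{sec:measures} we treat coherent measures by the Hahn--Banach method of \cite{Sw,Su,La:1}. The examples are built in \S~\ref{sec:examples}, and the statements above are deduced in \S~\ref{sec:proofs}.

\section{Critical values and periods}\label{sec:values}

For a bounded set $C\subset\bbr$, let $N(C,\delta)$ be the least number of closed intervals of length $\delta$ that cover $C$. The first lemma is a slight sharpening of Yomdin's bound $O(\delta^{-d/k})$ from \cite{Yo}. It is proved in the appendix.

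\begin{lem}\label{lem:entropy}
Let $k\ge2$ be an integer, let $f$ be of class $C^{k-1,1}$ near $[0,1]^d\subset\bbr^d$, and let $\Delta$ be the set of values of $f$ at its critical points in $[0,1]^d$. Then $N(\Delta,\delta)=o(\delta^{-d/k})$ as $\delta\to0$.
\end{lem}

Taking $k=d=n$, we recover the theorem of Bates \cite{Ba} that the critical values of a $C^{n-1,1}$ function on an $n$-manifold form a null set.

Next we prove a lower bound. Let $\Gamma\subset\bbr$ be a finitely generated subgroup of rank $s\ge1$, and fix a norm $\|\cdot\|$ on $\Gamma\otimes\bbr\cong\bbr^s$. Thus each $v\in\Gamma$ has a norm $\|v\|$ as well as an absolute value $|v|$. A {\em $\delta$-cycle} in $C\subset\bbr$ consists of points $c_0,\dots,c_l=c_0$ of $C$ and elements $v_1,\dots,v_l\in\Gamma$ with
\[
\|v_i\|\le1,\qquad |c_{i-1}+v_i-c_i|\le\delta .
\]
Its {\em period} is $\sum v_i$.

\begin{lem}\label{lem:lower}
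Suppose that $C\subset\bbr$ is bounded and nonempty, and that
\begin{enumerate}[(i)]
\item for all $c\in C$ and all integers $m\ge1$ there are at least $m$ elements $v\in\Gamma$ with $\|v\|\le m$ and $c+v\in C$;
\item for all $\delta>0$ the periods of $\delta$-cycles in $C$ span $\Gamma\otimes\bbr$.
\end{enumerate}
Then $\liminf_{\delta\to0}\delta\,N(C,\delta)^{s-1}>0$.
\end{lem}

Estimates of this kind for orbits of several circle rotations were found by Feng and Xiong \cite{FX}. In our notation they obtain box dimension at least $1/s$ in general, and at least $1/(s-1)$ for two rotations. Hochman \cite{Hoc} showed that the latter bound is tight.

\begin{proof}
Partition $C$ into $N=N(C,\delta)$ cells of diameter at most $\delta$. Consider the integers $m\ge1$ such that $|u|>\delta$ for all $u\in\Gamma$ with $0<\|u\|\le2m$. For small $\delta$, the integer $1$ is one of them. For any such $m$, the $m$ points $c+v$ given by (i) lie in different cells, so $m\le N$. Take $m$ maximal. Then there is $u\in\Gamma$ with
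\begin{equation}\label{eq:u}
u\ne0,\qquad \|u\|\le4m,\qquad |u|\le\delta .
\end{equation}

To each $c\in C$ attach $m$ different cells containing points $c+v$ with $\|v\|\le m$. Let $P\subset C$ be a maximal set of points whose families of cells are pairwise disjoint. Then $\#P\le N/m$. By maximality, every $c\in C$ shares a cell with some $p(c)\in P$. Hence there is $w(c)\in\Gamma$ with
\[
\|w(c)\|\le 2m,\qquad |c+w(c)-p(c)|\le\delta .
\]

Given a $\delta$-cycle, put $p_i=p(c_i)$ and $v_i'=v_i+w(c_i)-w(c_{i-1})$. Then
\[
\sum v_i'=\sum v_i,\qquad \|v'_i\|\le5m,\qquad |p_{i-1}+v_i'-p_i|\le3\delta .
\]
Split the closed walk $p_0,\dots,p_l$ into closed walks without repeated vertices. Each of them has at most $N/m$ steps, so the sum $z$ of its labels $v'_i$ satisfies
\begin{equation}\label{eq:z}
\|z\|\le5N,\qquad |z|\le3\delta N/m .
\end{equation}
By (ii), the elements of $\Gamma$ satisfying (\ref{eq:z}) span $\Gamma\otimes\bbr$. Choose $z_2,\dots,z_s$ among them so that $u,z_2,\dots,z_s$ is a basis.

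Fix linear coordinates on $\Gamma\otimes\bbr$, the first of which extends the inclusion $\Gamma\subset\bbr$. Since $\Gamma$ is a lattice in this space, $|\det(u,z_2,\dots,z_s)|$ has a positive lower bound independent of $\delta$. Expanding along the first coordinate and using (\ref{eq:u}) and (\ref{eq:z}), we bound it from above by a constant times
\[
\delta N^{s-1}+\frac{\delta N}{m}\cdot m\cdot N^{s-2}=2\delta N^{s-1}.\qedhere
\]
\end{proof}

\section{Closed 1-forms near their zeros}\label{sec:zeros}

We use the fact that a compact component of a locally compact Hausdorff space has a basis of compact open neighborhoods.

\begin{prop}\label{prop:exact}
Let $\lambda$ be a closed 1-form on an open subset of $M$, whose periods lie in a finitely generated group of rank $r$. Suppose that $\lambda$ is of class $C^{k-2,1}$, where $k=\max\{n,(n-1)(r-1)\}$. Then $\lambda$ is exact near every compact set $Z$ of its zeros.
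\end{prop}

\begin{proof}
It suffices to prove exactness near each component of $Z$. Indeed, $Z$ is then a finite disjoint union of relatively open compact sets near which $\lambda$ is exact, and these sets have disjoint neighborhoods.

Suppose that $\lambda$ is not exact near the component $K$. The $\eps$-neighborhoods $U_\eps$ of $K$ are connected, and the period groups $\Gamma_\eps\ne0$ of $\lambda|_{U_\eps}$ shrink as $\eps$ decreases. Choose $\eps_0$ so that they have the same rank $s$ for all $\eps\le\eps_0$. Then $1\le s\le r$. Put $\Gamma=\Gamma_{\eps_0}$, and let $\pi:\wt U\to U_{\eps_0}$ be the associated covering with deck group $\Gamma$, with the lifted metric. We have $\pi^*\lambda=df$, where $f\in C^{k-1,1}$ and $f(\gamma x)=f(x)+\gamma$. The set $\wt K=\pi^{-1}(K)$ consists of critical points of $f$. Since $k\ge n$, the set $f(\wt K)$ is null, so $f$ is constant on each component of $\wt K$.

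\smallskip
{\em Step 1: no component of $\wt K$ is compact.} Let $L$ be a compact component. It is disjoint from its nontrivial translates, because $f$ takes other values there. So it has an open neighborhood $O\subset\wt U$ on which $\pi$ is injective. Choose a compact, relatively open set $W\subset\wt K$ with $L\subset W\subset O$. Then $\pi(W)$ is open and closed in $K$, and hence equals $K$. Thus $\pi(O)$ is a neighborhood of $K$ on which $\lambda$ is exact, a contradiction.

\smallskip
{\em Step 2: an upper bound.} Choose a compact set $D\subset\wt K$ with $\pi(D)=K$, and cover it by finitely many closed coordinate cubes. By Step 1, the component of $\wt K$ through a point of such a cube meets the boundary of the cube. So every element of $f(D)$ is a critical value of the restriction of $f$ to one of finitely many $(n-1)$-dimensional faces. Lemma~\ref{lem:entropy} gives $N(f(D),\delta)=o(\delta^{-(n-1)/k})$. As $k\ge(n-1)(s-1)$, it follows that
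\begin{equation}\label{eq:upper}
\delta\,N(f(D),\delta)^{s-1}\to0\qquad(\delta\to0).
\end{equation}

\smallskip
{\em Step 3: a lower bound.} Choosing a lift in $D$ for each point of $K$, we obtain a map $v:\wt K\to\Gamma$ with $x\in v(x)D$ and $v(\gamma x)=v(x)+\gamma$. For some $\eps_1>0$, the differences $v(x)-v(y)$ with $d(x,y)\le\eps_1$ form a finite set. Choose the norm on $\Gamma\otimes\bbr$ so that they have norm at most $1$. The function $c=f-v$ on $\wt K$ is $\Gamma$-invariant, and its image $C$ lies in $f(D)$. We check the hypotheses of Lemma~\ref{lem:lower}.

Let $L$ be the component of $x\in\wt K$. For $y\in L$ we have $c(y)=c(x)+v(x)-v(y)$. By Step 1, $\|v(x)-v(y)\|$ is unbounded on $L$. Any two points of $L$ are joined by a chain in $L$ with steps of length at most $\eps_1$, so this norm takes a value in each interval $(j-1,j]$, $j\ge1$. This proves (i).

Given $\delta$, choose $\eps\le\min\{\eps_0,\eps_1/3\}$ so that $|f(x)-f(y)|\le\delta$ whenever $x,y\in\wt K$ and $d(x,y)\le3\eps$. Let $\gamma\in\Gamma_\eps$. Lifting a loop in $U_\eps$ with period $\gamma$, we find points $x_0,\dots,x_l=\gamma x_0$ of $\wt K$ with $d(x_{i-1},x_i)\le3\eps$. Put $c_i=c(x_i)$ and $v_i=v(x_{i-1})-v(x_i)$. Then $c_{i-1}+v_i-c_i=f(x_{i-1})-f(x_i)$, so this is a $\delta$-cycle of period $-\gamma$. Since $\Gamma_\eps$ has rank $s$, we obtain (ii).

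Lemma~\ref{lem:lower} now contradicts (\ref{eq:upper}).
\end{proof}

On surfaces the rank plays no role. The proof computes the asymptotic cycle of an area-preserving flow.

\begin{prop}\label{prop:surface}
If $n=2$, every closed Lipschitz 1-form $\lambda$ on $M$ is exact near its zero set $Z$.
\end{prop}

\begin{proof}
We may assume that $M$ is oriented, since a primitive on the orientation cover can be averaged. Choose an area form $\Omega$ and write $\lambda=i_X\Omega$. The field $X$ is Lipschitz and divergence free. Its flow preserves area and fixes $Z$ pointwise.

Let $\zeta$ be a smooth closed 1-form on $M$ with $\zeta=dh$ on $M\setminus Z$. Almost every $x\in M\setminus Z$ is recurrent. For such $x$, the integral $h(x\cdot t)-h(x)$ of $\zeta(X)$ along the orbit is bounded along a sequence $t\to\infty$. So the time average of $\zeta(X)$ vanishes almost everywhere on $M$, and Birkhoff's theorem gives
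\[
\int_M\zeta\wedge\lambda=\int_M\zeta(X)\,\Omega=0 .
\]
Thus $[\lambda]$ annihilates the kernel of $H^1(M)\to H^1(M\setminus Z)$. By Poincar\'e duality it lies in the image of $H^1_c(M\setminus Z)\to H^1(M)$, which is $H_Z$.
\end{proof}

\section{Coherent measures and local Lyapunov functions}\label{sec:measures}

Let $V$ be a multivalued vector field and let $Z$ be closed. A {\em local Lyapunov function} is a function $g$ on a neighborhood of $Z$ whose differential satisfies (\ref{eq:L}) there.

\begin{prop}\label{prop:local}
If there is a local Lyapunov function of class $C^{n-1,1}$, then $Z$ is weakly isolated. If $Z$ is weakly isolated, then there is a smooth local Lyapunov function.
\end{prop}

The second assertion is a form of Conley's theorem, and is essentially contained in the work of Bernard and Suhr on cone fields \cite{BS}. We include a direct proof.

\begin{proof}
Let $g\in C^{n-1,1}$ be a local Lyapunov function, defined near $\ol U$, where $U\supset Z$ is open. Let $B\subset U\setminus Z$ be a small closed ball with center $x$ and radius $\varrho$. By compactness there are $c,\eps_0>0$ such that $dg(v)<-c|v|$ for all $v\in V_{\eps_0}$ over $B$. A closed $\eps_0$-path starting at $x$ must therefore leave $B$, and it reaches a point where $g\le g(x)-c\varrho$. Since $g(Z)$ is null, we can choose $t\in(g(x)-c\varrho,g(x))\setminus g(Z)$. For small $\eps\le\eps_0$ we have $dg<0$ on $V_\eps$ over the compact set $g^{-1}(t)\cap\ol U$. Then no $\eps$-path in $U$ leads from $\{g<t\}$ back to $x$. This proves the first assertion.

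Now let $U$ be as in Definition~\ref{def:weak}, and choose open sets with $Z\subset U_1\Subset U_2\Subset U$. Fix $x\in U_1\setminus Z$ and the corresponding $\eps$. Let $P$ be the set of endpoints of $\eps$-paths in $U$ starting at $x$, and $Q$ the set of initial points of $\eps$-paths in $U$ ending at $x$. These sets are open and disjoint, and $x\in\ol P\cap\ol Q$.

Choose smooth vector fields $X_1,\dots,X_m$ spanning every tangent space. For $a\in\bbr^m$ let $\phi_a$ be the time-one map of $\sum a_iX_i$. Let $\eta$ be a smooth probability density supported near $0\in\bbr^m$, and put
\[
f(y)=\int \mathbf 1_P(\phi_a(y))\,\eta(a)\,da .
\]
This function is smooth, because $(y,a)\mapsto(y,\phi_a(y))$ is a submersion for small $a$. For small $a$, the map $\phi_a$ takes $\eps/2$-paths in $U_2$ to $\eps$-paths in $U$, along which $\mathbf 1_P$ does not decrease. Hence $df\ge0$ on $V_{\eps/2}$ over $U_2$.

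There is a connected open neighborhood $O$ of $x$, independent of $\eta$, all of whose points have the form $\phi_b(x)$ with $\phi_b(U_1)\subset U_2$ and $D\phi_b(V_{\eps/4})\subset V_{\eps/2}$. If the support of $\eta$ is small enough, $f$ takes both values $0$ and $1$ on $O$. So $df\neq0$ at some such point $\phi_b(x)$. Put $g_x=-f\circ\phi_b$. Then $dg_x\le0$ on $V_{\eps/4}$ over $U_1$. This forces $dg_x=0$ near $Z$. As $V_{\eps/4}$ is open, it also forces $dg_x(V)<0$ at all points of $U_1$ where $dg_x\ne0$, and in particular on a neighborhood of $x$.

Countably many of these neighborhoods cover $U_1\setminus Z$. A sum of the corresponding functions $g_x$ with rapidly decreasing positive coefficients is a smooth local Lyapunov function.
\end{proof}

\begin{lem}\label{lem:isolated}
An isolated invariant set $Z$ of a smooth vector field is weakly isolated.
\end{lem}

\begin{proof}
Let $U\supset Z$ be open, with $Z$ the maximal invariant subset of $\ol U$. For $x\in U\setminus Z$, some compact orbit segment through $x$ leaves $\ol U$, and this segment avoids $Z$. If $\eps$ is small, Gronwall's inequality shows that any closed $\eps$-path through $x$, extended periodically, follows this segment closely. Hence it leaves $U$.
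\end{proof}

\begin{prop}\label{prop:necessary}
Let $\lambda\in\xi$ be a closed form of class $C^{n-2,1}$ which satisfies (\ref{eq:L}) and is exact near $Z$. Then $A_\mu(\xi)<0$ for every coherent measure $\mu$.
\end{prop}

\begin{proof}
A $C^1$ function which is locally constant near $Z$ is a $C^1$ limit of smooth functions that agree with it on a fixed neighborhood of $Z$. So $A_\mu(\xi)$ can be computed from any continuous representative vanishing near $Z$.

Write $\lambda=dg$ on an open set $U\supset Z$. Let $\chi:M\to[0,1]$ be smooth, supported in $U$, equal to $1$ near $Z$, and zero at the base point of some vector in the support of $\mu$. The set $g(Z)$ is compact and null. So there are smooth nondecreasing functions $\psi_j:\bbr\to\bbr$, each locally constant near $g(Z)$, which converge uniformly to the identity. The forms
\[
\lambda+d\big(\chi\cdot(\psi_j(g)-g)\big)=\big(1-\chi+\chi\,\psi_j'(g)\big)\lambda+(\psi_j(g)-g)\,d\chi
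\]
represent $\xi$ and vanish near $Z$. The last term tends to zero uniformly, and it is supported in a fixed compact subset of $M\setminus Z$. Therefore
\[
A_\mu(\xi)\le\int(1-\chi)\,\lambda(v)\,d\mu(v)<0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:sufficient}
Let $g$ be a smooth local Lyapunov function. Suppose that $\xi\in H_Z$ and that $A_\mu(\xi)<0$ for every coherent measure $\mu$. Then $\xi$ contains a Lyapunov 1-form which equals $t\,dg$ near $Z$, for some constant $t>0$.
\end{prop}

\begin{proof}
Extend the germ of $g$ along $Z$ smoothly to $M$, and choose $\alpha\in\xi$ vanishing near $Z$. Let $w:V^*\to(0,\infty)$ be continuous, with $w(v)=-dg(v)$ over a neighborhood of $Z$. For $t\in\bbr$ and for smooth $f$ which is locally constant near $Z$, put
\[
h_{f,t}(v)=\frac{(\alpha+df+t\,dg)(v)}{w(v)} .
\]
This equals $-t$ outside a compact subset of $V^*$. Setting $h_{f,t}(\infty)=-t$, we obtain an affine space of continuous functions on the one-point compactification $V^*\cup\{\infty\}$. If one of them is everywhere negative, then $\alpha+df+t\,dg$ is the required form.

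Otherwise the Hahn--Banach and Riesz theorems give a probability measure $\nu$ on $V^*\cup\{\infty\}$ with $\int h_{f,t}\,d\nu\ge0$ for all $f$ and $t$. For the Radon measure $\mu=w^{-1}\nu|_{V^*}$ this means that
\[
\int df(v)\,d\mu=0\ \text{ for all } f,\qquad
\int dg(v)\,d\mu=\nu(\{\infty\}),\qquad
\int\alpha(v)\,d\mu\ge0 .
\]
The second identity rules out $\mu=0$. So $\mu$ is coherent and $A_\mu(\xi)\ge0$, contrary to the hypothesis.
\end{proof}

\section{Examples of low differentiability}\label{sec:examples}

For noninteger $k$ we write $C^k$ for the corresponding H\"older class.

\begin{dEf}
A {\em $C^k$ model} for a class $\xi$ consists of a compact set $K\subset M$ with $\xi\notin H_K$ and a closed form $\lambda$ on an open set $U\supset K$. We require that $\lambda$ represents $\xi|_U$, vanishes on $K$, is smooth off $K$ and has local primitives of class $C^k$.

The model is {\em isolating} if there is a continuous function $y$ on $U$, zero on $K$ and smooth off $K$, such that at every point of $U\setminus K$ some vector $v$ satisfies $\lambda(v)<0$ and $dy(v)<0$.
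\end{dEf}

We write $\lesssim$ for an inequality up to a constant factor, and $\delta_K$ for the distance to a compact set $K$. A map $F$, defined near $K$ and smooth off $K$, has {\em order $k$ along $K$} if, in local coordinates,
\[
|F(x)-F(z)|\lesssim|x-z|^k\quad(z\in K),\qquad
|D^jF(x)|\lesssim\delta_K(x)^{k-j}\quad(x\notin K,\ j\ge1).
\]
The constants may depend on $j$. We use three standard facts.
\begin{itemize}
\item A function of order $k>1$ is of class $C^{k'}$ for all $k'<k$, and its differential vanishes on $K$. (Extend the derivatives of orders $1\le j<k$ by zero.)
\item By the chain rule, the order is preserved under composition with a bi-Lipschitz homeomorphism of order $1$ that matches the two compact sets.
\item A function $u$ on $K\subset\bbr^d$ with $|u(x)-u(z)|\lesssim|x-z|^k$ has an extension of order $k$. It is given by Whitney's formula $\sum_Qu(z_Q)\phi_Q$, where $(\phi_Q)$ is a Whitney partition of unity and $z_Q\in K$ is a point nearest to $Q$ \cite[Ch.~VI]{St}.
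\end{itemize}
We also use the disc theorem. In a connected oriented manifold of dimension $d\ge2$, two orientation-preserving embeddings of a finite disjoint union of closed $d$-cubes, defined on neighborhoods of the cubes, differ near the cubes by a compactly supported ambient isotopy.

Both models are first built along a thin Cantor set, which is then inflated to gain differentiability. Let $d\ge2$ and $I=[-1,1]^d$. Let $E$ be a finite set of digits, with a rule saying which digits may follow a given one, such that each digit has a successor. Let $\Sigma$ be the set of admissible sequences $e_0e_1\dots$. Consider two families of maps
\[
S_e(x)=\tau x+b_e,\qquad R_e(x)=\rho x+b'_e\qquad(e\in E),
\]
each of which sends $I$ to pairwise disjoint cubes in $\iNt I$. We always take
\[
\rho=\tfrac14(\#E)^{-1/d},
\]
which is possible by placing the cubes $R_e(I)$ in a grid. For a word $w=e_0\dots e_{j-1}$ put $R_w=R_{e_0}\circ\dots\circ R_{e_{j-1}}$, and define $S_w$ likewise. The nested cubes $R_w(I)$ and $S_w(I)$ identify $\Sigma$ with compact sets $C_R,C_S\subset\iNt I$. Put $\theta=\log\tau/\log\rho$.

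\begin{lem}\label{lem:inflate}
The identification $C_R\to C_S$ extends to a homeomorphism $\Psi$ of $\bbr^d$, supported in $\iNt I$, which is a diffeomorphism off $C_R$ and has the following properties.
\begin{enumerate}[(i)]
\item If $F$ has order $\gamma$ along $C_S$, then $F\circ\Psi$ has order $\gamma\theta$ along $C_R$.
\item $|D\Psi(x)v|\gtrsim\delta_{C_R}(x)^{\theta-1}|v|$ for $x\in I\setminus C_R$.
\item For an admissible word $w$, the map $S_w^{-1}\Psi R_w|_I$ depends only on the set of digits that may follow $w$.
\end{enumerate}
\end{lem}

\begin{proof}
The disc theorem gives a diffeomorphism $\psi$, supported in $\iNt I$, with $\psi R_e=S_e$ near $I$ for all $e$. For each admissible word $w$, including the empty one, put
\[
\Psi=S_w\psi R_w^{-1}\quad\text{on}\quad G_w=R_w(I)\setminus\bigcup_{we\text{ admissible}}R_{we}(I).
\]
Near $\partial R_{we}(I)$, the formulas for $w$ and for $we$ both reduce to $S_{we}R_{we}^{-1}$. So they fit together to a diffeomorphism off $C_R$. It extends to a homeomorphism taking each $R_w(I)$ to $S_w(I)$, and (iii) is clear.

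Let $w$ have length $j$. On $G_w$, the distances $\delta_{C_R}$ and $\delta_{C_S}\circ\Psi$ are comparable to $\rho^j$ and $\tau^j$ respectively, and
\[
|D^i\Psi|\lesssim\tau^j\rho^{-ij},\qquad |(D\Psi)^{-1}|\lesssim\rho^j\tau^{-j}.
\]
This gives (ii) and, by the chain rule, the derivative bounds in (i). Finally, if $R_w(I)$ is the smallest of the cubes containing both $x\in I$ and $z\in C_R$, then $|x-z|\gtrsim\rho^j$ and $|\Psi(x)-\Psi(z)|\lesssim\tau^j$. This gives the remaining bound in (i).
\end{proof}

The first model is a variant of Whitney's example \cite{Wh}.

\begin{prop}\label{prop:whitney}
Every class $\xi\ne0$ has an isolating $C^k$ model for each $1<k<n$.
\end{prop}

\begin{proof}
Choose an embedded oriented circle $J$ with $\xi(J)>0$ and trivial normal bundle. (If necessary, replace a circle by the boundary of a M\"obius band around it.) Identify a neighborhood $U$ of $J$ with $\bbr/4\bbz\times\bbr^{n-1}$, with coordinates $(x_1,z)$. It contains $I=[-1,1]^n$. Apply Lemma~\ref{lem:inflate} with $d=n$ and $q\ge2$ digits, all sequences being admissible. Take $\tau=1/(2q)$, and center the cubes $S_e(I)$ on the axis $J=\{z=0\}$.

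Let $g:\bbr\to\bbr$ be the Cantor staircase function of $C_S$, with $g(x_1+4)=g(x_1)+\xi(J)$. It rises by $q^{-j}\xi(J)$ on each interval of generation $j$, so it is H\"older of exponent $\gamma=\log q/\log(2q)$. Let $\eta$ be a smooth probability density on $\bbr$ which is positive exactly on $(-1,1)$, and put
\[
F(x_1,z)=\int g(x_1+|z|t)\,\eta(t)\,dt+e^{-1/|z|}.
\]
The $j$-th derivatives of the integral are $O(|z|^{\gamma-j})$, and the integral is locally constant where $|z|$ is less than the distance from $x_1$ to $C_S$. So $F$ has order $\gamma$ along $C_S$, and $dF=0$ on $J\setminus C_S$. Hence $F\circ\Psi$ has order
\[
\gamma\theta=\frac{\log q}{\log(4q^{1/n})}
\]
along $C_R$, and this exceeds $k$ for large $q$. The form $\lambda=d(F\circ\Psi)$ represents $\xi|_U$ and vanishes on the topological circle $K=\Psi^{-1}(J)$. As $K$ is homotopic to $J$, we have $\xi\notin H_K$.

At a point with $z\ne0$, either $\partial F/\partial x_1>0$, or $g$ is constant on $[x_1-|z|,x_1+|z|]$. In the first case $dF$ and $d|z|$ are linearly independent. In the second, $dF$ is a positive multiple of $d|z|$. So the function $y=|z|\circ\Psi$ shows that the model is isolating.
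\end{proof}

The second model is the suspension of a substitution system. We use Vershik's description of such a system as an adding machine, and the prefix sums familiar from Rauzy fractals.

\begin{prop}\label{prop:substitution}
Let $n\ge3$, $3\le r\le b_1(M)$ and $1<k<(n-1)(r-1)$. Then some class of rank $r$ has a $C^k$ model. If $n\ge4$, the model can be chosen isolating.
\end{prop}

\begin{proof}
Put $d=n-1$.

\smallskip
{\em Step 1: the periods.} Choose an integer $b\ge3$ with $d(r-1)\log b/\log(b+1)>k$. The polynomial $x^r+bx-1$ has a root $\vartheta\in(0,1/b)$. By Rouch\'e's theorem its other roots satisfy $|x|>1$, and hence $|x|^{r-1}\le b+1$. It is irreducible, since a monic integral factor not vanishing at $\vartheta$ would have constant term $\pm1$ and all its roots outside the unit circle. Thus $\bbz[\vartheta]$ has rank $r$.

Call the elements of $\mathcal L=\{0,\pm1,\pm\vartheta,\dots,\pm\vartheta^{r-1}\}$ {\em letters}, and put $\tau=\vartheta^m$ for a large integer $m$. Multiplication by $\vartheta$ on $\bbz[\vartheta]$ is diagonalizable over $\mathbb C$, and its eigenvalues are the roots above. So we can choose words $\sigma(a)=\sigma(a)_1\dots\sigma(a)_\ell$, $a\in\mathcal L$, of a common length
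\[
\ell=O\big((b+1)^{m/(r-1)}\big),
\]
which begin and end with $0$ and whose letters add up to $\tau a$. For $a=0$ we take
\[
\sigma(0)=(0,1,-1,\vartheta,-\vartheta,\dots,\vartheta^{r-1},-\vartheta^{r-1},0,\dots,0).
\]
Let $E=\mathcal L\times\{1,\dots,\ell\}$. For $e=(a,i)$ put $e^\flat=\sigma(a)_i$. We allow $e'$ to follow $(a,i)$ if $(e')^\flat=a$. Every digit has a successor, since all letters occur in $\sigma(0)$. As $m\to\infty$ we have $\tau\cdot\#E\to0$, and the choice of $b$ gives $\theta=\log\tau/\log\rho>k$ for large $m$.

\smallskip
{\em Step 2: the return map.} Put $e_+=(0,\ell)$, $e_-=(0,1)$ and $x_\pm=e_\pm e_\pm\ldots\in\Sigma$. Define $T:\Sigma\to\Sigma$ by $Tx_+=x_-$ and by the following replacements of initial words, where $i<\ell$ and $j\ge0$:
\begin{align}
(a,i)&\longmapsto(a,i+1),\label{eq:rule0}\\
e_+^{\,j}\,(\sigma(a)_i,\ell)\,(a,i)&\longmapsto e_-^{\,j}\,(\sigma(a)_{i+1},1)\,(a,i+1).\label{eq:rule1}
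\end{align}
Each sequence other than $x_+$ begins with exactly one word on the left, and each sequence other than $x_-$ begins with exactly one word on the right. Corresponding words have the same successors. So $T$ is a bijection.

Let $p(a,i)$ be the sum of the first $i-1$ letters of $\sigma(a)$. For $x=e_0e_1\dots$ put
\[
u(x)=\sum_{j\ge0}\tau^jp(e_j),\qquad c(x)=e_0^\flat .
\]
Since $p(a,1)=0$, $p(a,\ell)=\tau a$ and $(a,\ell)^\flat=0$, the replacement rules give
\begin{equation}\label{eq:cobound}
u(Tx)=u(x)+c(x).
\end{equation}
On the second entries of the digits, $T$ acts as the adding machine in base $\ell$. So the forward orbit of $x_-$ contains, for each $j$, a sequence in which $e_j=(0,3)$ and all other second entries equal $1$. At this sequence $u=\tau^j$. Thus
\begin{equation}\label{eq:infinite}
u\text{ takes infinitely many values on the orbit of }x_- .
\end{equation}
Viewed on $C_R$, the function $u$ satisfies $|u(x)-u(z)|\lesssim|x-z|^\theta$. Let $F$ be an extension of order $\theta$. Extend $c$ to be constant on each cube $R_e(I)$.

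\smallskip
{\em Step 3: extending $T$.} Choose two small disjoint congruent cubes $B_\pm\subset\iNt I$, with sides parallel to the axes and centers on the plane $\bbr^2\times0$. Center the cubes $S_e(I)$ on this plane too. Place those with $e=(a,\ell)$ in $\iNt B_+$, those with $e=(a,1)$ in $\iNt B_-$, and all others outside $B_+\cup B_-$. There is room for this when $m$ is large, and we now fix $m$. Write $S_\pm=S_{e_\pm}$ and $R_\pm=R_{e_\pm}$.

Say that a map {\em slides} one cube to another if it agrees near the first with the translation onto the second. There is a diffeomorphism $h_0$, supported in $\iNt I$, which slides $B_+$ to $B_-$, and $S_w(I)$ to $S_{w'}(I)$ for each rule $w\mapsto w'$ in (\ref{eq:rule0}). There is also a diffeomorphism $h_1:B_+\to B_-$, equal to the translation near $\partial B_+$, which slides $S_+(B_+)$ to $S_-(B_-)$, and $S_w(I)$ to $S_{w'}(I)$ for each rule (\ref{eq:rule1}) with $j=0$. Indeed, in both cases the source cubes are disjoint, and so are the target cubes. We apply the disc theorem in the plane and cut off the resulting isotopy in the remaining variables. In this way $h_0$ and $h_1$ preserve the coordinates $x_3,\dots,x_d$.

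Define $h=h_0$ outside $B_+$, and
\[
h=S_-^{\,j}h_1S_+^{-j}\quad\text{on}\quad S_+^{\,j}(B_+)\setminus S_+^{\,j+1}(B_+)\quad(j\ge0),\qquad h(x_+)=x_- .
\]
Adjacent formulas agree near the common boundaries. So $h$ is a homeomorphism, and a diffeomorphism off $x_+$. It slides $S_w(I)$ to $S_{w'}(I)$ for every rule $w\mapsto w'$, and $hS_+=S_-h$ on $B_+$.

Put $\Phi=\Psi^{-1}h\Psi$. By Lemma~\ref{lem:inflate}(iii), $\Phi$ restricts to the translation $R_w(I)\to R_{w'}(I)$ for every rule. Hence $\Phi$ extends $T:C_R\to C_R$ and is a diffeomorphism off the single point $x_+\in C_R$. The same property, applied to the words $e_\pm$ and $e_\pm e_\pm$, gives $\Psi R_\pm=S_\pm\Psi$ near $x_\pm$. So $\Phi R_+=R_-\Phi$ near $x_+$.

\smallskip
{\em Step 4: an isotopy.} We use Alexander's trick. In this step, move the origin to $x_+$. Let $P_t$ be a smooth isotopy supported in $\iNt I$, with $P_0=\mathrm{id}$ and with $P_1$ equal near $0$ to the translation by $x_-$. Then $G=P_1^{-1}\Phi$ satisfies $G(\rho x)=\rho G(x)$ near $0$. Therefore $|D^jG^{\pm1}(x)|\lesssim|x|^{1-j}$ for all $j\ge0$.

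Put $G_0=\mathrm{id}$ and $G_t(x)=tG(x/t)$ for $0<t\le1$. These maps are supported in $\iNt I$, and $G_t(x)=x$ unless $|x|\lesssim t$. It follows that $G_t^{\pm1}(x)$ is smooth in $(x,t)$ for $x\ne0$, with $j$-th derivatives $O(|x|^{1-j})$. Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$, and put
\[
\widehat\Phi(x,t)=\big(P_{\chi(t)}G_{\chi(t)}(x),\,t\big).
\]
This is a bi-Lipschitz homeomorphism of the box $I\times[0,1]$. It equals the identity near $t=0$ and $\Phi\times\mathrm{id}$ near $t=1$. It has order $1$ along $C_R\times[0,1]$, and its inverse has order $1$ along $K_0=\widehat\Phi(C_R\times[0,1])$.

\smallskip
{\em Step 5: the model.} Let $\xi$ be given by an epimorphism $H_1(M;\bbz)\to\frac12\bbz[\vartheta]$. Each element of $\bbz[\vartheta]$ is the period of the square of a loop, hence of an orientation-preserving loop. Place the box in a chart on which a smooth representative $\alpha\in\xi$ vanishes. Since $n\ge3$, we can attach to the box disjoint embedded tubes $R_e(I)\times[1,2]$, $e\in E$, such that the integral of $\alpha$ along tube $e$ is $-e^\flat$. Using orientation-preserving loops, we can arrange that the tubes are given in the chart by $(x,t)$ near $t=1$ and by $(x,t-2)$ near $t=2$. Let $K$ be the union of $K_0$ and the set $C_R\times[1,2]$ in the tubes.

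Near $K_0$ define a function $\widehat F$ on the box by
\[
\widehat F\big(\widehat\Phi(x,t)\big)=F(x)+c(x)+\chi(t)\big(F(\Phi x)-F(x)-c(x)\big).
\]
The last bracket vanishes on $C_R$ by (\ref{eq:cobound}), so $\widehat F$ has order $\theta$ along $K_0$. It equals $F+c$ near $t=0$ and $F$ near $t=1$. Hence $d\widehat F$ in the box and $dF$ in the tubes define a closed form $\lambda$ near $K$, with local primitives of order $\theta>k$. The function given by $\widehat F$ and $F$ jumps by $e^\flat$ where tube $e$ enters the bottom of the box, and is continuous elsewhere. So $\lambda$ has the same periods as $\alpha$.

Suppose that $\alpha=dg$ near $K$. Then $g$ is locally constant on $K_0$, so it takes finitely many values there. Following $K$ from $(x,1)$ through a tube to $(x,0)$, and on to $(Tx,1)$, we find $g(Tx,1)=g(x,1)-c(x)$. By (\ref{eq:cobound}), $u+g(\cdot,1)$ is constant on the orbits of $T$. This contradicts (\ref{eq:infinite}). So $\xi\notin H_K$, and we have a $C^k$ model.

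\smallskip
{\em Step 6: isolation.} Let $n\ge4$, so that $d\ge3$, and let $Y$ be the last coordinate of $\Psi$. Then $Y=0$ on $C_R$, and $Y\circ\Phi=Y$ because $h$ preserves $x_d$. So the formulas $y(\widehat\Phi(x,t))=Y(x)$ in the box and $y(x,t)=Y(x)$ in the tubes define a function near $K$ which vanishes on $K$. By Lemma~\ref{lem:inflate} it has order $\theta$ along $K$, and $|dy|\gtrsim\delta_K^{\theta-1}$. On the other hand, $|\lambda|\lesssim\delta_K^{\theta-1}$. For a large constant $L$, both $\lambda+L\,dy$ and $dy$ are therefore negative on $-\nabla y$ off $K$. Thus $\lambda+L\,dy$ is an isolating $C^k$ model.
\end{proof}

\section{Lyapunov 1-forms for vector fields}\label{sec:proofs}

We now deduce the statements of the introduction.

\subsubsection*{Proofs of Theorems~\ref{thm:sard} and \ref{thm:main}}

Theorem~\ref{thm:sard} is Proposition~\ref{prop:surface} if $n=2$. If $n\ge3$ it follows from Proposition~\ref{prop:exact}, since then $\kappa(n,r)=\max\{n,(n-1)(r-1)\}$.

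In Theorem~\ref{thm:main}, (b) clearly implies (a). A form as in (a) is exact near $Z$ by Theorem~\ref{thm:sard}, so $\xi\in H_Z$. Since $\kappa\ge n$, its primitive near $Z$ is a local Lyapunov function of class $C^{n-1,1}$. Propositions~\ref{prop:local} and \ref{prop:necessary} now give (c). If (c) holds, Proposition~\ref{prop:local} provides a smooth local Lyapunov function. Proposition~\ref{prop:sufficient} applies to any such function, and gives (b) together with the last assertion. \hfill$\Box$

\subsubsection*{Proof of Theorem~\ref{thm:sharp}}

Put $k=\kappa-1+\beta$. Take a $C^k$ model for a class $\xi$ of rank $r$, from Proposition~\ref{prop:substitution} if $n,r\ge3$, and from Proposition~\ref{prop:whitney} otherwise. Write its form as $\alpha+dg$, with $\alpha\in\xi$ smooth on $M$. Cutting off $g$, we obtain a form $\lambda\in\xi$ of class $C^{\kappa-2,\beta}$ on $M$ which agrees with the model near $K$. Its zero set $Z$ contains $K$, so $\xi\notin H_Z$. A partition of unity gives a smooth vector field $V_0$ on $M\setminus Z$ with $\lambda(V_0)<0$. After multiplication by a positive function which decays sufficiently fast at $Z$, it extends to a smooth field $V$ with zero set $Z$. By Theorem~\ref{thm:main}, $\xi$ contains no solution of class $C^{\kappa-2,1}$.

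Unless $n=3$ and $r\ge3$, the model is isolating. Then $\lambda$ has no zeros near $K$ other than those in $K$. Before choosing $V_0$, we add a small exact form vanishing near $K$ so that the remaining zeros are nondegenerate, and hence finite in number. Near each of them let $y$ be the primitive of $\lambda$ which vanishes at that zero. We can choose $V_0$ so that also $dy(V_0)<0$ near $K$. Now $y$ is defined near a compact neighborhood $B$ of $Z$, vanishes on $Z$, and decreases strictly along nonconstant orbits. On the maximal invariant subset of $B$ it can attain its maximum and minimum only at points of $Z$. So $y$ vanishes on this subset, which therefore equals $Z$. \hfill$\Box$

\subsubsection*{Proof of Corollary~\ref{cor:sections}}

Each of the hypersurfaces has a dual closed 1-form, supported in a thin collar away from $Z$, which is nonpositive on $V$ everywhere and negative on $V$ near the hypersurface. A countable sum of such forms with rapidly decreasing positive coefficients satisfies (\ref{eq:L}).

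For the converse we use Tischler's approximation argument \cite{Ti}. If $\lambda$ is a smooth solution, then $[\lambda]\in H_Z$ by Theorem~\ref{thm:sard}. The space $H_Z$ is the kernel of restriction to a small compact manifold neighborhood of $Z$, so it is spanned by rational classes. Represent a basis by forms vanishing near $Z$. Adding a small combination of them to $\lambda$ and rescaling, we obtain a solution of the form $dL$ with $L:M\to\bbr/\bbz$. The critical set of $L$ is $Z$, and $L(Z)$ is null. Given $x\notin Z$, add to $L$ a small bump function supported near $x$, so that (\ref{eq:L}) still holds and $L(x)\notin L(Z)$. The fiber through $x$ is the required hypersurface. \hfill$\Box$

\subsubsection*{Proof of Corollary~\ref{cor:harmonic}}

Write $\omega=i_V\Omega$ for a positive volume form $\Omega$. For any metric, the 1-form $\zeta$ with $*\zeta=\omega$ vanishes on $Z$ and satisfies $\zeta(V)>0$ elsewhere. It is closed exactly when $\omega$ is harmonic. So necessity follows from Corollary~\ref{cor:sections}.

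Conversely, let $\zeta_0$ be the closed form obtained in this way from the metric near $Z$. On the interior of a compact manifold neighborhood of $Z$, its periods generate a finitely generated group. So it is exact near $Z$ by Proposition~\ref{prop:exact}. By Corollary~\ref{cor:sections}, some class satisfies condition (a) of Theorem~\ref{thm:main}. The last assertion of that theorem then gives a smooth closed form $\zeta$ on $M$ with $\zeta=\zeta_0$ near $Z$ and $\zeta(V)>0$ on $M\setminus Z$.

We finish as in \cite{Ca,Vo}. Extend the germ of the given metric along $Z$ to a metric $g_0$ on $M$. On $M\setminus Z$ define a new metric which agrees with $g_0$ on $\ker\zeta$ and makes $V$ orthogonal to $\ker\zeta$. Then $*\zeta$ is a positive multiple of $\omega$, inversely proportional to the length assigned to $V$. Exactly one choice of this length gives $*\zeta=\omega$. The resulting metric agrees with $g_0$ near $Z$, so it extends smoothly to $M$, and it makes $\omega$ harmonic. \hfill$\Box$

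\section*{Appendix: Proof of Lemma~\ref{lem:entropy}}

We use the following theorem of Yomdin \cite{Yo}, see also \cite{YC}. There is a constant $c=c(d,k)$ with this property: if $P$ is a polynomial of degree at most $k$ and $Q\subset\bbr^d$ is a cube of side $\eps$, then the values of $P$ on $\{x\in Q:\eps|\nabla P(x)|\le\delta\}$ can be covered by $c$ intervals of length $\delta$.

Call a cube $Q$ of side $\eps$ {\em $\delta$-good} if some polynomial $P$ of degree at most $k$ satisfies
\[
|f-P|\le\delta,\qquad \eps\,|\nabla f-\nabla P|\le\delta\qquad\text{on }Q .
\]
The critical values of $f$ on a $\delta$-good cube are covered by $3c$ intervals of length $\delta$. By Taylor's theorem there is $L>0$ such that every cube of side $\eps$ in $[0,1]^d$ is $L\eps^k$-good.

Fix an integer $q\ge1$. Divide $[0,1]^d$ into $m^d$ equal cubes, and put $\delta_m=L(qm)^{-k}$. By Rademacher's theorem, $D^{k-1}f$ is differentiable at almost every $x$. At such a point the Taylor polynomial $P$ of degree $k$ satisfies $|f-P|(y)=o(|y-x|^k)$ and $|\nabla f-\nabla P|(y)=o(|y-x|^{k-1})$. So the cubes containing $x$ are $\delta_m$-good for all large $m$. By dominated convergence, the proportion of cubes which are not $\delta_m$-good is at most $q^{-d}$ for large $m$. Divide each of those into $q^d$ equal cubes, which are $\delta_m$-good by the choice of $L$.

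We have covered $[0,1]^d$ by at most $2m^d$ good cubes, so $N(\Delta,\delta_m)\le6c\,m^d$. Since $\delta_{m+1}/\delta_m\to1$, it follows that
\[
\limsup_{\delta\to0}\ \delta^{d/k}N(\Delta,\delta)\le6c\,L^{d/k}q^{-d}.
\]
Letting $q\to\infty$ proves the lemma. \hfill$\Box$

\end{document}
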